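\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cA}{\mathcal{A}}

\title{Higgs inflation with a high cut-off and no new particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric and Palatini Higgs inflation tree unitarity is lost at
$\Lambda\propto(A_s/\lambda)^{1/2}M_P$, which is below $10^{15}$\,GeV
for the self-coupling $\lambda=0.01$. I show that Einstein--Cartan
gravity with couplings of dimension at most four allows
$\Lambda\propto(A_s/\lambda)^{1/3}M_P$. Two explicit models have
cut-offs 25 and 50 times higher, and predict $n_s\simeq0.973$ and
$0.976$. Under a concavity condition on the inflationary trajectory the
exponent $1/3$ is the best possible in this theory. I also derive the
limit $\Lambda\le11.4\,(A_sr/\lambda)^{1/4}M_P$, which does not depend
on the formulation of gravity.
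\end{abstract}

\section{Introduction and current status of Higgs inflation}

The LHC has found no particle beyond the Standard Model (SM), and the
CMB remains consistent with single field inflation. The scalar
amplitude is $A_s\simeq2.1\times10^{-9}$ \cite{Planck} and the
tensor-to-scalar ratio obeys $r<0.036$ \cite{BK}. The spectral index is
$n_s=0.9682\pm0.0032$ from the CMB alone, and $n_s=0.9728\pm0.0029$ when
the DESI data are added \cite{Balkenhol}.

In ref.~\cite{Talk} Bezrukov argued that inflation can be added to the
SM without heavy particles, and compared three ways to do so. The most
economical is Higgs inflation \cite{HI}, where the Higgs field has a
large coupling $\xi$ to the scalar curvature. Its weak point is the
violation of tree unitarity at $M_P/\xi$ \cite{BLT,BE}. This scale rises
on the inflationary background \cite{BMSS}, but it is exceeded by the
particles produced in preheating \cite{Violent}. Also, the prediction
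$n_s\simeq1-2/N$ for $N\simeq55$ e-foldings is now on the low side.

Several remedies are known. A heavy scalar restores unitarity
\cite{GL,Ema,GT}, but gives up minimality. Critical Higgs inflation
\cite{Crit1,Crit2,Geller} needs the self-coupling $\lambda$ to nearly
vanish. Derivative operators of higher dimension can be added by hand
\cite{NT,LM,HKS,EJNV}. Finally, one can change the formulation of
gravity, which requires neither new particles nor such operators. The
Palatini version has the cut-off $M_P/\sqrt\xi$ \cite{BD}, and more
general connections have been studied in
\cite{Rasanen,Langvik,SSTZ,KSSZ,RZ,AD}. However, for the metric and
Palatini models and the Einstein--Cartan family that joins them
\cite{SSTZ,HKM}, the CMB normalization always leads to
$\Lambda\sim(A_s/\lambda)^{1/2}M_P$. The larger Palatini value of $\xi$
cancels the apparent gain. To my knowledge no parametrically higher
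cut-off has been obtained in this approach.

This paper finds how high the cut-off can be at a given $\lambda$. First
I give two Einstein--Cartan models with
$\Lambda\propto(A_s/\lambda)^{1/3}M_P$. One has a large mass term for
the axial torsion and needs no tuning. The other uses only the Holst and
Nieh--Yan terms, with one relation between their coefficients. Then I
prove an upper limit valid in any formulation, and show that the
exponent $1/3$ cannot be improved in Einstein--Cartan gravity. The
analysis is at tree level and at the lowest order in slow roll.

\section{Inflationary models and their cut-off}

\subsection{Slow roll and tree unitarity}
\label{sec:setup}

I use the mostly plus signature and set the reduced Planck mass
$M_P=2.435\times10^{18}$\,GeV to one. Write the Higgs doublet as
$H=hn/\sqrt2$ with $n^\dagger n=1$. We consider theories with the Jordan
frame Lagrangian $-|DH|^2-\lambda(H^\dagger H)^2$, in which $h$ couples
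to the curvature through a factor $\Omega^2(h)$ and, possibly, to a
non-propagating part of the connection. The coupling $\lambda$ is taken
at the inflationary scale and treated as a constant. Eliminating the
connection changes only the coefficient of $(\partial h)^2$. After the
transformation $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$ we therefore have
\begin{equation}
  \label{EF}
  \mathcal L=\frac R2-\frac12(\partial\chi)^2-\frac{f^2}{2}|Dn|^2-U,
  \qquad U=\frac\lambda4f^4,\qquad f=\frac h\Omega,\qquad
  d\chi=\sqrt{K(h)}\,dh .
\end{equation}
The formulation of gravity enters only through $f(\chi)$. We assume that
$f$ is smooth and increasing between the vacuum and the point where the
pivot scale leaves the horizon. This point is marked by $*$, and the end
of inflation by $e$.

It is convenient to describe a model by the function $y(w)$, where
\[
  w=f^2,\qquad y=(df/d\chi)^2,\qquad y(0)=1 .
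\]
A prime will mean $d/dw$. The usual slow roll formulas become
\begin{equation}
  \label{SR}
  \epsilon=\frac r{16}=\frac{8y}{w},\qquad
  N=\int_{w_e}^{w_*}\frac{dw}{8y},\qquad
  \cA\equiv\frac{768\pi^2A_s}{\lambda}=\frac{w_*^3}{y_*},\qquad
  1-n_s=3\epsilon-8y' .
\end{equation}
All numbers below are for $N=55$ and $\lambda=0.01$, so that
$\cA=1.59\times10^{-3}$.

The field space of (\ref{EF}) is $d\chi^2+f^2ds^2_{S^3}$. Its sectional
curvatures in the Higgs--Goldstone and Goldstone--Goldstone planes are
\begin{equation}
  \label{kappa}
  \kappa_r=-\frac1f\frac{d^2f}{d\chi^2}=-y',\qquad
  \kappa_t=\frac{1-y}{w} .
\end{equation}
At energies far above the masses, the scalar amplitudes on a background
$\chi$ are determined by these curvatures \cite{AJM,CCLS}. Up to a common
sign, for two different canonical scalars $i,j$ one has
$\mathcal M(ii\to jj)=\kappa_{ij}s$ and
$\mathcal M(ij\to ij)=\kappa_{ij}t$, while $\mathcal M(ii\to ii)$ does
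not grow. Graviton exchange adds terms of order $s/M_P^2$, which we
neglect.

On the four states $|ii\rangle$ the $s$-wave matrix has the off-diagonal
entries $\kappa_{ij}s/32\pi$. In units of $s/32\pi$ its eigenvalues are
$\kappa_t\pm(\kappa_t^2+3\kappa_r^2)^{1/2}$ and $-\kappa_t$ (twice). The
states $|ij\rangle$ give $-\kappa_r$ and $-\kappa_t$. Tree unitarity
requires all partial waves to be at most $1/2$ in modulus. The cut-off
that holds on all backgrounds from the vacuum to inflation is then
\begin{equation}
  \label{Lambda}
  \Lambda^2=\frac{16\pi}{\bar\sigma},\qquad
  \bar\sigma=\max_{0\le w\le w_*}\sigma,\qquad
  \sigma=|\kappa_t|+\sqrt{\kappa_t^2+3\kappa_r^2} .
\end{equation}
Note that $\kappa_t(w)$ is the average of $\kappa_r$ over $[0,w]$. Hence
\begin{equation}
  \label{suff}
  0\le-y'\le k\quad\Longrightarrow\quad\Lambda^2\ge\frac{16\pi}{3k},
\end{equation}
with equality if $-y'(0)=k$.

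From now on, except in section~\ref{sec:any}, $\Omega^2=1+\xi h^2$. Then
$df/dh=\Omega^{-3}$, and
\begin{equation}
  \label{xz}
  y=\frac{\delta^3}{K},\qquad
  z\equiv\xi h^2,\qquad x\equiv\xi w=\frac z{1+z},\qquad
  \delta\equiv1-x=\Omega^{-2} .
\end{equation}

\subsection{Coupling to torsion}

In Einstein--Cartan gravity the torsion splits into a vector $v_\mu$, an
axial vector $a_\mu$ and a tensor part. The tensor part has no source
and vanishes. Without it, the scalar curvature and the Holst invariant
are \cite{KSSZ}
\[
  \mathcal R=R+2\nabla_\mu v^\mu-\frac23v^2+\frac1{24}a^2,\qquad
  \tilde{\mathcal R}=-\nabla_\mu a^\mu+\frac23a_\mu v^\mu ,
\]
where $R$ and $\nabla$ are torsion free. Both models follow from the
action
\begin{equation}
  \label{action}
  S=\int\!\sqrt{-g}\,d^4x\left(\frac{\Omega^2}2\mathcal R
  +\frac{\tilde{\mathcal R}}{4\bar\gamma}+\frac c2a^2
  +\frac{\xi_\eta}4a^\mu\partial_\mu h^2
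  -|DH|^2-\lambda(H^\dagger H)^2\right),
\end{equation}
which belongs to the general class constructed in \cite{KSSZ}. Here
$\bar\gamma$ is the Barbero--Immirzi parameter, $\xi_\eta$ is the
Nieh--Yan coupling, and $cM_P^2$ is the coefficient of the axial mass
term. Torsion has no kinetic term, so there are no new particles. I
couple the fermions to the torsion free connection.

The equation for the vector gives
$v=\frac{3}{2\Omega^2}\big(\frac{a}{6\bar\gamma}-\partial\Omega^2\big)$.
The torsion terms of the Lagrangian then become
\[
  3(\partial\Omega)^2
  +\frac1{48}\left(\Omega^2+24c+\frac1{\bar\gamma^2\Omega^2}\right)a^2
  +\frac14\left(\xi_\eta-\frac\xi{\bar\gamma\Omega^2}\right)
  a^\mu\partial_\mu h^2 .
\]
The first term cancels the one produced by the conformal transformation
of $\Omega^2R/2$. Eliminating $a_\mu$ we get
\begin{equation}
  \label{K}
  K=\frac1{\Omega^2}
  +\frac{6h^2\left[\xi_\eta-\xi/(\bar\gamma\Omega^2)\right]^2}
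        {\Omega^4+24c\,\Omega^2+\bar\gamma^{-2}} .
\end{equation}
For $c=0$ this agrees with \cite{Langvik,SSTZ}.

The known models have $c=1/\bar\gamma=0$, with $\xi_\eta=\xi$ in the
metric case and $\xi_\eta=0$ in the Palatini case. For this family
$y=\delta^2/(1+6\xi_\eta^2w)$ is convex and decreasing, so (\ref{suff})
is an equality with $k=2\xi+6\xi_\eta^2$. On the plateau the CMB
normalization reads $\xi+6\xi_\eta^2\simeq64N^2/\cA$ \cite{SSTZ}.
Therefore
\begin{equation}
  \label{old}
  \sqrt{\frac\pi{24}}\,\frac{\cA^{1/2}}N\lesssim\Lambda\lesssim
  \sqrt{\frac\pi{12}}\,\frac{\cA^{1/2}}N .
\end{equation}
The lower end is the Palatini value and the upper end is the metric one.

\subsection{Inflation with a large axial mass term}
\label{sec:A}

Take $1/\bar\gamma=0$ and $6\xi_\eta^2=(24c+1)\xi$. Then
\[
  K=\frac1{1+z}\left(1+\frac{z}{1+z/(24c+1)}\right).
\]
For $24c\gg z_*$ we have $K=1$ on the whole trajectory, so that
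\begin{equation}
  \label{modelA}
  \chi=h,\qquad f=\frac\chi{\sqrt{1+\xi\chi^2}},\qquad
  U=\frac{\lambda\chi^4}{4(1+\xi\chi^2)^2},\qquad y=\delta^3 .
\end{equation}
The formulas (\ref{SR}) give
\[
  \epsilon=\frac{8\xi}{z(1+z)^2},\qquad
  N=\frac{(1+z_*)^2-(1+z_e)^2}{16\xi},\qquad
  \cA=\frac{z_*^3}{\xi^3}=h_*^6 .
\]
The end point $z_e\simeq2\xi^{1/3}$ gives a negligible contribution to
$N$. Thus $z_*^2\simeq16\xi N$, and
\begin{equation}
  \label{predA}
  \xi\simeq\frac{16N}{\cA^{2/3}},\qquad
  n_s\simeq1-\frac3{2N},\qquad
  r\simeq\frac{\cA^{1/3}}{2N^2} .
\end{equation}
Since $-y'=3\xi\delta^2$ is largest in the vacuum, (\ref{suff}) gives
\begin{equation}
  \label{LambdaA}
  \Lambda=\frac{4\sqrt\pi}{3\sqrt\xi}
  \simeq\frac{\sqrt\pi}3\,\frac{\cA^{1/3}}{\sqrt N}
  \simeq2.3\times10^{16}\,\text{GeV}.
\end{equation}
This exceeds the best value in (\ref{old}) by the factor
$2\sqrt{N/3}\,\cA^{-1/6}$, which is 25 for $\lambda=10^{-2}$ and 17 for
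$\lambda=10^{-3}$. The reason is simple. The cut-off has the Palatini
form $\xi^{-1/2}$, but the plateau is approached as a power of $\chi$.
The observed amplitude then requires $\xi\sim10^5$ instead of $10^8$.

No cancellation is involved. Numerically $z_*\simeq7.5\times10^3$, so we
need $c\gg300$. For example, $c=\xi$ and $\xi_\eta\simeq2\xi$ give $K=1$
to half a percent. If $\xi_\eta^2$ is multiplied by a number $b$ of
order one, then $y=\delta^3/(\delta+bx)$ is still convex and decreasing.
The same steps give $\xi\simeq16Nb^{-1/3}\cA^{-2/3}$, $k=(2+b)\xi$ and
the same $n_s$. So $\Lambda\propto b^{1/6}(2+b)^{-1/2}$, which has a
broad maximum at $b=1$.

Other channels do not bring in a lower scale. In terms of the real
components $\phi_i$ of the doublet, the field space metric is
$(\delta_{ij}+\xi\phi_i\phi_j)/(1+\xi h^2)$ and the Yukawa terms contain
$\phi_i/\Omega$. These and the potential involve only the scale
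$\xi^{-1/2}$. In units of this scale every derivative of $f(\chi)$ is
bounded, and $f$ is of order one away from the origin. Hence on any
background all vertices of higher dimension are suppressed by at least
$\xi^{-1/2}$.

The potential in (\ref{modelA}), and with it the predictions
(\ref{predA}), were found by Lerner and McDonald \cite{LM}. It is an
example of a polynomial attractor \cite{Unity,Poly}. In \cite{LM}
derivative operators are added by hand to make the whole field space
flat. The gauge boson masses then grow with $\chi$, and their loops give
a large correction to the plateau \cite{LM,McD}. Here the potential
follows from couplings of dimension at most four, only the radial
direction is canonical, and all SM masses are proportional to the
bounded function $f$. With subtractions made in the Einstein frame, loop
corrections are built from $f$ and its derivatives. At large $\chi$ we
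have $\xi^{-1/2}-f\propto\chi^{-2}$, and the derivatives fall faster. So
loops change the constants in $U\simeq U_\infty-C/\chi^2$, but not this
form or the resulting $n_s$, as long as both constants stay positive. As
usual, one must assume that no other operators spoil the plateau.

Let us estimate the energies reached in preheating, at the level of
linear perturbations. The energy density is below
$U_\infty=\lambda/4\xi^2$, so $\dot\chi^2\le\lambda(1-x^2)/2\xi^2$. Up to
terms of the order of the squared Hubble rate, the canonical Goldstone
modes have the mass
\[
  m_G^2=\kappa_r\dot\chi^2+\lambda wy
  \le\frac{3\lambda}{2\xi}\,\delta^3\Big(1+\frac53x\Big)
  \le\frac{3\lambda}{2\xi}=\frac{27\lambda}{32\pi}\Lambda^2 .
\]
Thus $m_G\lesssim0.05\Lambda$. The radial mass
$d^2U/d\chi^2=3\lambda x\delta^2(1-2x)/\xi$ is smaller than this bound
in modulus. The background needs a time of at least
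$\sqrt{2\xi/\lambda}$ to move by $\xi^{-1/2}$, so scalar production is
limited to momenta of order $\sqrt{\lambda/\xi}\ll\Lambda$. The $W$, $Z$
and top masses never exceed about $0.15\Lambda$, and for a coupling $g$
they are produced with momenta $\sqrt{g\dot\chi}\ll\Lambda$. Even
instantaneous thermalization gives only $T\simeq0.04\Lambda$. The spike
that takes the metric model above its cut-off \cite{Violent} is absent.

\subsection{Inflation with the Holst and Nieh--Yan terms}
\label{sec:B}

A high cut-off is also possible for $c=0$. Take $\xi_\eta=\xi/\bar\gamma$,
so that the square bracket in (\ref{K}) vanishes in the vacuum. This
choice lies in the parameter space of \cite{Langvik,SSTZ}, but its
effect on the cut-off does not seem to have been noticed. For
$\bar\gamma\Omega_*^2\ll1$ (for example $\bar\gamma=0.01$) we get
\begin{equation}
  \label{modelB}
  K=\frac1{1+z}+\frac{6\xi z^3}{(1+z)^2},\qquad
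  y=\frac{\delta^2}{1+u},\qquad u\equiv\frac{6\xi x^3}{\delta^2} .
\end{equation}
During inflation $u\gg1$, and (\ref{SR}) gives
\begin{gather*}
  \epsilon=\frac4{3z^4},\qquad
  N=\frac34\left[\frac{z^3}3-\frac{z^2}2+z-\ln(1+z)\right]_{z_e}^{z_*},\\
  \cA=\frac{6z_*^6}{\xi^2(1+z_*)^2},\qquad
  1-n_s=\frac{8(3+2z_*)}{3z_*^4} .
\end{gather*}
With $z_e=(4/3)^{1/4}$ and $N=55$ we find $z_*\simeq6.46$. So
$\xi\simeq89\,\cA^{-1/2}$, $n_s\simeq0.976$ and $r\simeq0.012$.

Differentiating (\ref{modelB}), and using $u^{2/3}/(1+u)^2<0.28$,
\[
  0\le-\frac{dy}{dx}=\frac{2\delta(1+2u)}{(1+u)^2}
  +\frac{3(6\xi)^{1/3}\delta^{4/3}u^{2/3}}{(1+u)^2}
  \le2+0.84\,(6\xi)^{1/3}.
\]
Then (\ref{suff}) gives
\begin{equation}
  \label{LambdaB}
  \Lambda\ge\left(\frac{16\pi}{3\xi\,[2+0.84(6\xi)^{1/3}]}\right)^{1/2}
  \simeq4.5\times10^{16}\,\text{GeV}.
\end{equation}
At large $\xi$ this scales as $\xi^{-2/3}\propto\cA^{1/3}$, as in the
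previous model. The results are collected in table~\ref{tab}.

This model has two drawbacks. The curvature peaks at
$x\sim(6\xi)^{-1/3}\simeq0.04$, so the relation
$\xi_\eta=\xi/\bar\gamma$ must hold to about one percent. Also, the
estimate of the Goldstone mass after inflation gives only
$m_G\lesssim\Lambda/4$. I do not claim that its preheating is safely
perturbative.

In both models $N$ depends on reheating. The standard relation for
instantaneous reheating \cite{Planck},
$N\simeq61.1+\frac14\ln(U_*^2/\rho_e)$ at $0.05$\,Mpc$^{-1}$, gives
$N\simeq54$ and $56$ respectively. A change of $N$ by two shifts $n_s$
by about $10^{-3}$.

\begin{table}
  \centering
  \begin{tabular}{lcccc}
    \hline
    Model & $\xi$ & $n_s$ & $r$ & $\Lambda$, GeV\\
    \hline
    Palatini & $1.2\times10^8$ & $0.964$ & $5\times10^{-12}$ & $6.4\times10^{14}$\\
    Metric & $4.5\times10^3$ & $0.964$ & $4\times10^{-3}$ & $9.0\times10^{14}$\\
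    Axial mass term (sec.~\ref{sec:A}) & $6.5\times10^4$ & $0.973$ & $2\times10^{-5}$ & $2.3\times10^{16}$\\
    Holst and Nieh--Yan (sec.~\ref{sec:B}) & $2.2\times10^3$ & $0.976$ & $1.2\times10^{-2}$ & $\ge4.5\times10^{16}$\\
    \hline
    Any formulation (sec.~\ref{sec:any}) & & & $<0.036$ & $<2.6\times10^{17}$\\
    \hline
  \end{tabular}
  \caption{Predictions for $N=55$ and $\lambda=0.01$, with the same
    definition (\ref{Lambda}) of the cut-off in all rows. The first two
    rows use the leading order in $1/N$.}
  \label{tab}
\end{table}

\subsection{Upper limit in any formulation}
\label{sec:any}

It is known that during inflation the scattering of longitudinal gauge
bosons limits the cut-off to the order of $f$ \cite{BMSS}. This can be
made into a sharp inequality. For every theory of the form (\ref{EF}),
\begin{equation}
  \label{comp}
  y(w)\ge1-\frac{\bar\sigma w}3,\qquad0\le w\le w_* .
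\end{equation}
To prove it, let $k$ be the maximum of $\kappa_t$ on $[0,w_*]$. If
$k\le0$, then $y\ge1$ and there is nothing to show. Otherwise, note from
(\ref{kappa}) that $\kappa_r=\kappa_t+w\kappa_t'$. At the point of the
maximum $w\kappa_t'$ vanishes, unless this point is $w_*$, where it is
non-negative. In both cases $\kappa_r\ge k$ there, and so
$\sigma\ge3k$. Hence $\kappa_t\le\bar\sigma/3$ everywhere, which is
(\ref{comp}).

At $w=w_*$ this gives $\Lambda^2\le16\pi w_*/[3(1-y_*)]$. By (\ref{SR})
we have $w_*^2=\cA r/128$, and $y_*=rw_*/128$ is negligible. Restoring
the Planck mass,
\begin{equation}
  \label{limit}
  \Lambda\le\sqrt{\frac{16\pi}3}
  \left(\frac{6\pi^2A_sr}\lambda\right)^{1/4}M_P
  \simeq11.4\left(\frac{A_sr}\lambda\right)^{1/4}M_P .
\end{equation}
The coefficient cannot be lowered. A hemisphere, $y=1-kw$, gives
equality in (\ref{comp}). Close to the equator it can be joined to a
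slow roll region with $0\le-y'\le k$ without changing $\bar\sigma$. Then
$\Lambda$ reaches (\ref{limit}) up to the factor $(U_e/U_*)^{1/4}$, which
is close to one for a flat plateau.

With $r<0.036$ and $\lambda=0.01$ the limit is $0.11M_P$. A cut-off at
$M_P$ would need $\lambda\lesssim10^{-6}$. The two models above are
within factors of $\sqrt3$ and $4.4$ of the limit for their own values
of $r$.

\subsection{Upper limit in Einstein--Cartan gravity}

The limit (\ref{limit}) would allow $\Lambda\propto\cA^{1/4}$, but
Einstein--Cartan gravity cannot reach this. The most general coupling of
$h$ to torsion with dimension at most four is \cite{KSSZ}
\begin{equation}
  \label{general}
  \mathcal L\supset\frac{\Omega^2}2R+\zeta^TV^\mu\partial_\mu h^2
  +\frac12V_\mu^T(\mathsf A+\mathsf Bh^2)V^\mu,\qquad
  V_\mu=(v_\mu,a_\mu)^T .
\end{equation}
Here $\zeta$ is a constant vector, and $\mathsf A,\mathsf B$ are constant
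symmetric $2\times2$ matrices with
$\det(\mathsf A+\mathsf Bh^2)\not\equiv0$. This includes (\ref{action}).
As everywhere in this paper, the coupling of torsion to the Higgs
hypercharge current, which breaks custodial symmetry, is left out.

Assume that $\cA<1$, $\epsilon_*<1$, $N\ge10$, and that $y'\le0$ on
$[w_e,w_*]$. The last condition says that $f(\chi)$ is concave during
inflation. By (\ref{SR}) it is the same as $1-n_s\ge3r/16$ along the
trajectory, and it holds in all the models above. Then, for any values
of the couplings,
\begin{equation}
  \label{EClimit}
  \Lambda\le8\left(\frac\cA N\right)^{1/3}M_P .
\end{equation}
The idea of the proof is that $y$ is a rational function of low degree.
Such a function cannot be of order one on one interval and very small on
another unless one of the intervals is short.

First we find the degree. Eliminating $V_\mu$ and making the conformal
transformation,
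\[
  K=\frac{1+4h^2\zeta^T(\mathsf A+\mathsf Bh^2)^{-1}\zeta}{\Omega^2}
  +\frac{6\xi^2h^2}{\Omega^4} .
\]
With $h^2=w/\delta$ we have
$4h^2\zeta^T(\mathsf A+\mathsf Bh^2)^{-1}\zeta=wP/Q$. Here
$Q=\det(\delta\,\mathsf A+w\mathsf B)$ and $P$ are polynomials in $w$ of
degree at most two and one. Then (\ref{xz}) gives
\[
  y=\frac{(1-\xi w)^2Q}D,\qquad D=(1+6\xi^2w)Q+wP .
\]
The numerator has degree four, but its leading term cancels in the
combination
\[
  y-\frac w6=\frac{\left[1-(2\xi+\frac16)w\right]Q-\frac16w^2P}D .
\]
So the function $Z=y+(w_*-w)/6$ equals $G/D$, where $G$ and $D$ are
polynomials of degree at most three.

Next we bound $Z$ on two intervals. Put $\ell=9/(4\bar\sigma)$. We have
$w_*^2=\cA\epsilon_*/8<1$, and so $y_*=\epsilon_*w_*/8<1/4$. Therefore
(\ref{comp}) implies $\ell<w_*$, and $Z\ge y\ge1/4$ on $E=[0,\ell]$. Now
take $0<\Delta\le w_*-w_e$. On $F=[w_*-\Delta,w_*]$ the function $y$ does
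not increase, so
\[
  0<Z\le m,\qquad m\equiv y(w_*-\Delta)+\Delta/6 .
\]

We use Chebyshev's inequality \cite{Rivlin}: a cubic polynomial bounded
by one on $[-1,1]$ is bounded by $|T_3(s)|\le4|s|^3$ for $|s|\ge1$. For
an interval $J$ inside $I=[0,w_*]$ this gives
$\|p\|_I\le32(w_*/|J|)^3\|p\|_J$, where $\|\cdot\|$ is the maximum of the
modulus. Apply it to $G$ on $F$, where $|G|\le m|D|$, and then to $D$ on
$E$, where $|D|\le4|G|$:
\[
  \|G\|_I\le32\Big(\frac{w_*}\Delta\Big)^3m\,\|D\|_I
  \le32^2\Big(\frac{w_*^2}{\Delta\,\ell}\Big)^3\,4m\,\|G\|_I .
\]
Since $G\not\equiv0$, we conclude that
\[
  y(w_*-\Delta)\ge\alpha\Delta^3-\frac\Delta6,\qquad
  \alpha\equiv\Big(\frac\ell{16w_*^2}\Big)^3 .
\]

Finally we count the e-foldings. For $\Delta\ge\Delta_0\equiv(3\alpha)^{-1/2}$
the last inequality gives $y\ge\alpha\Delta^3/2$. For smaller $\Delta$ we
use $y\ge y_*=w_*^3/\cA$. Thus
\[
  8N=\int_0^{w_*-w_e}\!\frac{d\Delta}{y(w_*-\Delta)}
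  \le\frac{\Delta_0}{y_*}+\int_{\Delta_0}^\infty\frac{2\,d\Delta}{\alpha\Delta^3}
  =\frac{64\,\cA}{\sqrt3\,\ell^{3/2}}+3 .
\]
The unknown $w_*$ has dropped out. Substituting $\ell=9\Lambda^2/64\pi$,
\[
  \Lambda^3\le\frac{2^{15}\pi^{3/2}}{27\sqrt3}\,\frac\cA{8N-3}
  <\frac{3902\,\cA}{8N-3} .
\]
For $N\ge10$ this is less than $512\,\cA/N$, which proves
(\ref{EClimit}).

The coefficient in (\ref{EClimit}) is not optimal, and at $\lambda=0.01$
the limit (\ref{limit}) is numerically stronger. The content of
(\ref{EClimit}) is the power of $A_s/\lambda$ at fixed $N$. Both models
reach this power.

\section{Conclusions}

The cut-off of Higgs inflation need not scale as $(A_s/\lambda)^{1/2}$.
With only the SM particles and couplings of dimension at most four,
Einstein--Cartan gravity gives $(A_s/\lambda)^{1/3}$, and for concave
trajectories it can give no more. For $\lambda=0.01$ the cut-off rises
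from below $10^{15}$\,GeV to a few times $10^{16}$\,GeV. In the model with the
axial mass term it is also well above the energies of inflation and
linear preheating. A cut-off at the Planck scale is impossible in any
theory of the form (\ref{EF}) unless $\lambda\lesssim10^{-6}$.

Both models predict a larger spectral index than the original one. They
agree with the combined CMB and DESI result within one standard
deviation, and lie $1.4$ and $2.3$ standard deviations above the result
from the CMB alone. Tensor modes can separate them. The Holst and
Nieh--Yan model gives $r\simeq0.012$, a factor of three below the present
bound, while the axial mass model would be excluded by any detection in
the foreseeable future.

The need for a stable electroweak vacuum stressed in \cite{Talk} is not
removed. The self-coupling must stay positive up to the scale of the top
quark mass on the plateau, which is $10^{15}$--$10^{16}$\,GeV. A more
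precise value of the top Yukawa coupling therefore remains the main
laboratory test of these models.

\end{document}
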